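# Spectral Theory for Automorphism Groups of C\*-Algebras without Integrability or Relative Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an action of a second countable locally compact abelian group on a separable C\*-algebra $A$. For each character $x$, the $x$-eigenvectors of $\alpha$ in $M(A)$ generate a closed right ideal $R_x$ of $A$. We prove that $\alpha\otimes\mathrm{id}_{\mathcal K}$ is the dual action of a Fell bundle if and only if the elements lying in $R_x$ for all $x$ near the identity are dense in $A$. Neither integrability nor relative continuity is assumed, and the theorem holds for coactions of non-abelian groups as well. An example shows that $\mathcal K$ cannot be omitted, or replaced by a matrix algebra. It can be omitted when enough eigenvectors commute; in particular the tensor product of two integrable actions is always dual.

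**Contents**

1. Introduction
2. Preliminaries
3. Measurable sections
4. Spectral theory
5. Integrable actions
6. Commuting spectral subspaces
7. An example

## 1. Introduction

This paper is about recognizing dual actions. Let $\alpha$ be a strongly continuous action of a locally compact abelian group $G$ on a C\*-algebra $A$. Call $\alpha$ *dual* if it is conjugate to the dual action on the cross-sectional algebra of a Fell bundle over $\widehat G$. The fibers of such a bundle lie in the spectral subspaces
$$M_x(A)=\{m\in M(A):\alpha_t(m)=\overline{\langle x,t\rangle}\,m\text{ for all }t\in G\},$$
and they provide a spectral decomposition of $A$.

Exel [E1: 11.14, 11.15] proved that $\alpha$ is dual if and only if $A$ has a dense self-adjoint subset $\mathcal W$ with two properties. The first is *integrability*: the Fourier coefficients $E_x(a)=\int_G\langle x,t\rangle\alpha_t(a)\,dt$ exist for $a\in\mathcal W$. The second is *relative continuity*:
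$$\lim_{z\to e}\ \sup_{x,y}\|E_{xz}(a)E_y(b)-E_x(a)E_{zy}(b)\|=0,\qquad a,b\in\mathcal W .$$
He asked whether the second property could be dispensed with [E1: 11.16], and Meyer [M2] showed that in general it cannot. Buss and Meyer [BM] then classified the spectral decompositions of $\alpha$ by relatively continuous subspaces, and showed that there is exactly one when $G$ acts properly on the primitive ideal space. Buss [B1], [B2] extended the theory to coactions of non-abelian groups. In all of this work the general criterion still requires one to find a relatively continuous set, for which there is no canonical candidate. Likewise, the theorems of Landstad [L] and Quigg–Raeburn [QR] require a strictly continuous representation, or a partial representation of a discrete group, consisting of eigenvectors.

We show that, up to stabilization, both of Exel's hypotheses can be replaced by a condition on the size of the spectral subspaces. Assume that $A$ is separable and $G$ is second countable. Put
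$$R_x=\overline{\operatorname{span}}\,M_x(A)A,\qquad A_\circ=\bigcup_\Omega\ \bigcap_{x\in\Omega}R_x,$$
where $\Omega$ runs over the neighborhoods of $e$ in $\widehat G$. Our main result, Theorem 4.5, is that
$$\alpha\otimes\mathrm{id}_{\mathcal K}\text{ is dual}\iff A_\circ\text{ is dense in }A. \tag{1.1}$$
The condition involves no integrals and no choices. It imposes no continuity, measurability or algebraic relation between eigenvectors belonging to different characters. The bundle we obtain comes from a partial action on a canonical ideal of the crossed product. We prove the theorem for coactions of arbitrary second countable groups. Stabilization is natural here, since the classification of Fell bundles by twisted partial actions [E2], which motivates spectral theory in [E1], also holds only stably.

The same ideals detect integrability. By Theorem 5.3,
$$\alpha\text{ is integrable}\iff\lim_{x\to e}\operatorname{dist}(a,R_x)=0\text{ for all }a\in A. \tag{1.2}$$
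Comparing (1.1) with (1.2) identifies exactly the obstruction to the stable form of Exel's question. We show that it vanishes whenever the dual group fixes every ideal of $A\rtimes_\alpha G$, for instance when this algebra is simple (Corollary 5.6).

One would most like to have (1.1) without $\mathcal K$. This is false. In Section 7 we construct an action of $\mathbb Z$ for which every $M_x(A)$ contains a unitary, although no $\alpha\otimes\mathrm{id}_{M_d}$ is dual. Stabilization does become unnecessary if enough eigenvectors commute (Theorem 6.1). Thus $\alpha$ itself is dual if it has commuting unitary eigenvectors for a non-null set of characters, or if it is the tensor product of two integrable actions. In the separable case this also contains the main application of [E1], to proper actions on spaces.

Several ideas used below come from elsewhere. The model for (1.1) is the theory of dominant actions on von Neumann algebras of Connes and Takesaki [CT: Chapter III]. There unitary eigenvectors and a properly infinite fixed point algebra force duality, and our use of measurable selection follows theirs. Our use of Brown's theorem [Br] is in the spirit of Meyer's equivariant stabilization theorem [M1]. When the dual group is discrete the condition in (1.1) is vacuous, and the stable description by partial actions is known [E3]. The example is modeled on Green's orbits converging with multiplicity [G].

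## 2. Preliminaries

From now on $A$ is a separable C\*-algebra and $\Gamma$ is a second countable locally compact group with a left Haar measure. Square brackets denote closed linear span, tensor products are minimal, and $\mathcal K=\mathcal K(\ell^2)$. Inner products are linear in the second variable.

Let $\lambda$ and $\rho$ be the left and right regular representations of $\Gamma$, and let $S=C^*_r(\Gamma)$. The function $y\mapsto\lambda_y$ defines a unitary $W\in M(C_0(\Gamma)\otimes S)$. As an operator on $L^2(\Gamma)\otimes L^2(\Gamma)$ it satisfies
$$W(\lambda_x\otimes1)W^*=\lambda_x\otimes\lambda_x,\qquad W^*(\rho_x\otimes1)W=\rho_x\otimes\lambda_x. \tag{2.1}$$

We fix a *coaction* $\delta$ of $\Gamma$ on $A$. This means an injective \*-homomorphism $\delta:A\to M(A\otimes S)$ such that
$$[\delta(A)(1\otimes S)]=A\otimes S,\qquad(\delta\otimes\mathrm{id})\delta(a)=W_{23}(\delta(a)\otimes1)W_{23}^*.$$
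If $\Gamma=\widehat G$, identify $S$ with $C_0(G)$ so that $\lambda_x$ is the function $\overline{\langle x,\cdot\rangle}$. Coactions of $\Gamma$ then correspond to actions of $G$ through $\delta(a)(t)=\alpha_t(a)$.

**2.2. Definition.** For $x\in\Gamma$ let
$$M_x(A)=\{m\in M(A):\delta(m)=m\otimes\lambda_x\},\qquad R_x=R_x(A)=[M_x(A)A].$$
Let $A_\circ$ be the right ideal of all $a$ such that $a\in R_x$ for every $x$ in some neighborhood of $e$.

We have $M_x(A)^*=M_{x^{-1}}(A)$ and $M_y(A)R_x\subseteq R_{yx}$. We shall also use the elementary identity $[mA]=[mm^*A]$, valid for all $m\in M(A)$.

**2.3. Definition.** The coaction $\delta$ is *dual* if there are a Fell bundle $\mathcal B=\{B_x\}$ over $\Gamma$ and an isomorphism $C^*_r(\mathcal B)\to A$ whose extension to multipliers carries each $B_x$ into $M_x(A)$.

The dual coaction is determined by $b\mapsto b\otimes\lambda_x$ for $b\in B_x$, so this says that $\delta$ is conjugate to it. For abelian $\Gamma$ we have $C^*_r(\mathcal B)=C^*(\mathcal B)$ and we recover the notion used in [E1]. These definitions also apply to the coaction $\delta\otimes\mathrm{id}_D$ on $A\otimes D$, for any C\*-algebra $D$.

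Let $\mathcal A(\Gamma)$ be the Fourier algebra, viewed as the space of normal functionals on $S''$ through $\omega(\lambda_s)=\omega(s)$. Let $\mathcal A_c(\Gamma)$ be its dense ideal of compactly supported functions. The maps $\delta_\omega=(\mathrm{id}\otimes\omega)\delta$ send $A$ to $A$ and satisfy $\delta_\psi\delta_\omega=\delta_{\psi\omega}$. By the first coaction axiom, their ranges for $\omega\in\mathcal A_c(\Gamma)$ span a dense subspace. Directly from the definitions,
$$\delta_\omega(mb)=m\,\delta_{\omega(y\,\cdot)}(b),\qquad m\in M_y(A),\ b\in A. \tag{2.4}$$
In particular $\delta_\omega(R_y)\subseteq R_y$.

Let $\mathcal E$ be the Hilbert $A$-module $A\otimes L^2(\Gamma)$. The Bochner space $L^2(\Gamma,A)$ embeds contractively in it. The operators $\delta(a)$, $\rho_x$, and multiplication by $f\in C_0(\Gamma)$ all act on $\mathcal E$. The crossed product of $\delta$ is the C\*-algebra
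$$C=[C_0(\Gamma)\delta(A)],$$
with the dual action $\widehat\delta_x=\operatorname{Ad}\rho_x$. We need two known results.

**2.5. Theorem** (Katayama [Ka], Abadie [A]). *Let $J$ be a closed two-sided ideal of $C$. Then $\widehat\delta$ restricts to a partial action on $J$ with domains $J\cap\widehat\delta_x(J)$. The reduced cross-sectional algebra $J\rtimes_r\Gamma$ of the associated Fell bundle is isomorphic to $\mathcal K([J\mathcal E])$, in such a way that the fiber over $x$ becomes $[J\rho_xJ]$.*

For $J=C$ this is Katayama duality. In general, Abadie identifies $J\rtimes_r\Gamma$ with the closure in $C\rtimes_r\Gamma$ of the functions $f\in C_c(\Gamma,C)$ with $f(x)\in J\cap\widehat\delta_x(J)$. That closure is $[J(C\rtimes_r\Gamma)J]=[J\mathcal K(\mathcal E)J]=\mathcal K([J\mathcal E])$.

**2.6. Theorem** (Brown [Br: 2.5]). *If $D$ is a separable C\*-algebra and $p\in M(D)$ is a projection with $[DpD]=D$, then $p\otimes1$ is Murray–von Neumann equivalent to $1$ in $M(D\otimes\mathcal K)$.*

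## 3. Measurable sections

Since $A$ is separable, the unit ball of $M(A)$ is a Polish space in the strict topology. This allows us to assemble unrelated eigenvectors into operators.

**3.1. Definition.** A *section* is a Borel map $m$ from $\Gamma$ to the unit ball of $M(A)$ such that $m(x)\in M_x(A)$ for all $x$.

**3.2. Proposition.** *Let $D$ be a strictly closed \*-subalgebra of $M(A)$. There are $D$-valued sections $m_1,m_2,\dots$ such that, for almost every $x$, the set $\{m_j(x):j\geq1\}$ is strictly dense in the unit ball of $D\cap M_x(A)$.*

*Proof.* Let $D_1$ be the unit ball of $D$, and let $\{O_j\}$ be a countable base for its strict topology. The maps $m\mapsto\delta(m)$ and $(x,m)\mapsto m\otimes\lambda_x$ are strictly continuous on bounded sets. Hence
$$Z=\{(x,m)\in\Gamma\times D_1:m\in M_x(A)\}$$
is closed. The projection $Z_j$ of $Z\cap(\Gamma\times O_j)$ to $\Gamma$ is analytic. By the Jankov–von Neumann theorem [Ke: 18.1, 21.10] there is a Haar measurable map $m_j:Z_j\to O_j$ with graph in $Z$. Extend it by zero. After redefining it to be zero on a suitable Borel null set, it is a section. Outside the union of these null sets, $\{m_j(x)\}$ meets every $O_j$ that meets $M_x(A)$. □

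In this section and the next, $m_j$ denotes such a sequence for $D=M(A)$.

An adjointable operator between any two of the modules $A$ and $\mathcal E$ is a multiplier $T$ of $A\otimes\mathcal K(\mathbb C\oplus L^2(\Gamma))$. Write $\widetilde\delta(T)$ for the result of applying $\delta\otimes\mathrm{id}$ to $T$ and moving the factor $S$ to the last place. Thus $\widetilde\delta$ is a \*-homomorphism which agrees with $\delta$ on $M(A)$. We let $W$ act on $\mathcal E\otimes S$ through the last two factors.

**3.3. Definition.** Let $\mathcal X$ be the closed space of adjointable operators $T:A\to\mathcal E$ such that $\widetilde\delta(T)=W(T\otimes1)$.

**3.4. Proposition.**

(i) *$\mathcal X\mathcal X^*\mathcal X\subseteq\mathcal X$ and $C\mathcal X\subseteq\mathcal X$.*

(ii) *$\mathcal X^*\rho_x\mathcal X\subseteq M_x(A)$.*

(iii) *If $m$ is a section and $g\in L^2(\Gamma)$, then $(T_{g,m}b)(x)=g(x)m(x)b$ defines an element $T_{g,m}$ of $\mathcal X$.*

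*Proof.* The first inclusion in (i) is immediate. By (2.1), the element $W_{23}(\delta(a)\otimes1)W_{23}^*$ is unchanged when its last two factors are exchanged. So the coaction identity gives $\widetilde\delta(c)=W(c\otimes1)W^*$ for $c=\delta(a)$. The same holds for $c\in C_0(\Gamma)$, which commutes with $W$, and hence for all $c\in C$. This proves (i).

For $T,T'\in\mathcal X$, (2.1) gives
$$\delta(T^*\rho_xT')=(T^*\otimes1)W^*(\rho_x\otimes1)W(T'\otimes1)=T^*\rho_xT'\otimes\lambda_x,$$
which is (ii).

The operator $T=T_{g,m}$ has norm at most $\|g\|_2$, and it has the adjoint $a\otimes f\mapsto\int\overline{g(x)}f(x)m(x)^*a\,dx$. Regard $\xi\in L^2(\Gamma,A)$ as an operator $A\to\mathcal E$. For $d\in A\otimes S$, the vector $\widetilde\delta(\xi)d$ is the function $x\mapsto\delta(\xi(x))d$. This is clear for elementary tensors and follows in general by continuity. Taking $\xi=Tb$, we find that $\widetilde\delta(T)\delta(b)d$ is the function
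$$x\mapsto g(x)(m(x)\otimes\lambda_x)\delta(b)d.$$
This is $W(T\otimes1)\delta(b)d$, which proves (iii). □

**3.5. Lemma.** *Let $O\subseteq\Gamma$ be open and suppose that $a\in R_x$ for all $x\in O$. Then $a\otimes g\in[\mathcal XA]$ for every $g\in L^2(O)$.*

*Proof.* Enumerate as $s_1,s_2,\dots$ the finite sums $x\mapsto\sum_jm_j(x)b_j$ whose coefficients $b_j$ lie in a fixed countable dense subset of $A$. Let $\varepsilon>0$. For almost every $x\in O$ there is a $k$ with $\|s_k(x)-a\|<\varepsilon$. Let $Y_k$ be the Borel set of those $x\in O$ for which $k$ is the first such index.

Each function $g1_{Y_k}s_k$ belongs to $[\mathcal XA]$ by 3.4(iii). Their sum converges in $L^2(\Gamma,A)$ and lies within $\varepsilon\|g\|_2$ of $a\otimes g$. □

**3.6. Remark.** Let $F:\Gamma\to A$ be a bounded Borel map and $V\subseteq A$ a closed subspace. If $\int_YF\in V$ for every relatively compact Borel set $Y$, then $F(x)\in V$ almost everywhere. To see this, apply countably many functionals separating the points of $A/V$.

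## 4. Spectral theory

We begin with the necessity of our condition.

**4.1. Proposition.** *Let $D$ be a nonzero C\*-algebra.*

(i) *For every state $\varphi$ of $D$, the surjection $\mathrm{id}\otimes\varphi$ maps $R_x(A\otimes D)$ into $R_x(A)$.*

(ii) *If $\delta\otimes\mathrm{id}_D$ is dual, then $A_\circ$ is dense in $A$.*

*Proof.* Slices of an element $m\in M_x(A\otimes D)$ by functionals on $D$ lie in $M_x(A)$. So (i) follows from
$$(\mathrm{id}\otimes\varphi)(m(a\otimes d))=(\mathrm{id}\otimes\varphi(\,\cdot\,d))(m)\,a.$$

Now let $A'=A\otimes D=C^*_r(\mathcal B)$. Take $b\in B_e$ positive and $\varepsilon>0$. By [FD: Appendix C] there is a continuous cross-section $f$ of $\mathcal B$ with $f(e)=b^{1/2}$. For $x$ near $e$ we have $\|b-f(x)f(x)^*\|<\varepsilon$. The image of $b$ modulo the ideal $[B_xB_x^*]$ of $B_e$ then has norm less than $\varepsilon$, so $(b-\varepsilon)_+$ lies in that ideal. Therefore
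$$(b-\varepsilon)_+A'\subseteq[B_xA']\subseteq R_x(A')$$
for all $x$ near $e$. Since $[B_eA']=A'$, it follows that $A'_\circ$ is dense in $A'$. By (i), $A_\circ$ is dense in $A$. □

For the converse we single out an ideal of the crossed product.

**4.2. Definition.** Let $J=\{c\in C:c\mathcal E\subseteq[\mathcal XA]\}$.

This is a closed right ideal, and it is a left ideal by 3.4(i). The next two lemmas show that it is large. Here it matters that elements of $A_\circ$ belong to $R_x$ on a whole open set.

**4.3. Lemma.** *Let $O\subseteq\Gamma$ be open and suppose that $a\in R_x$ for all $x\in O$. Then $\delta_\omega(a)\otimes g\in[J\mathcal E]$ for all $\omega\in\mathcal A_c(\Gamma)$ and $g\in L^2(O)$.*

*Proof.* We may assume that $g\in C_c(O)$. Put $a'=\delta_\omega(a)$ and $c=g\,\delta(a')\in C$.

We claim that $c\in J$. Let $\{e_k\}$ be an orthonormal basis of $L^2(\Gamma)$. For $b\in A$ and $\eta\in L^2(\Gamma)$ we have the norm convergent expansion
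$$c(b\otimes\eta)=\sum_k\delta_{\omega_k}(a')b\otimes ge_k,\qquad\omega_k(s)=\langle e_k,\lambda_s\eta\rangle.$$
By (2.4), $\delta_{\omega_k}(a')b\in R_x$ for all $x\in O$. So every term lies in $[\mathcal XA]$ by 3.5, proving the claim.

Now choose $\eta\in C_c(\Gamma)$ equal to $1$ on $(\operatorname{supp}\omega)^{-1}\operatorname{supp}g$. For $h\in L^2(\Gamma)$, the function $\psi(s)=\langle h,g\,\lambda_s\eta\rangle$ is constant on $\operatorname{supp}\omega$, with value $\langle h,g\rangle$. Hence
$$(1\otimes h)^*c(b\otimes\eta)=\delta_\psi(a')b=\delta_{\psi\omega}(a)b=\langle h,g\rangle a'b.$$
Thus $a'b\otimes g=c(b\otimes\eta)\in J\mathcal E$. Let $b$ run through an approximate unit. □

**4.4. Lemma.** *Suppose that $A_\circ$ is dense, and let $\mathcal Y=\{T\in\mathcal X:TA\subseteq[J\mathcal E]\}$. Then*
$$\mathcal Y\mathcal Y^*\mathcal Y\subseteq\mathcal Y,\qquad[\mathcal YA]=[J\mathcal E],\qquad[\mathcal Y^*\mathcal YA]=A.$$

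*Proof.* The first assertion follows from 3.4(i), which also gives $J\mathcal X\subseteq\mathcal Y$. The second then follows from
$$[J\mathcal E]=[JJ\mathcal E]\subseteq[J\mathcal XA]\subseteq[\mathcal YA].$$

We next show that every $T_{g,m}$ belongs to $\mathcal Y$. It suffices to prove $T_{g,m}b\in[J\mathcal E]$ for $b=\delta_\omega(a)$ with $a\in A_\circ$ and $\omega\in\mathcal A_c(\Gamma)$, because these elements span a dense subspace.

Let $\Omega$ be an open neighborhood of $e$ with $a\in R_x$ for $x\in\Omega$. For any $y\in\Gamma$ we have $m(y)a\in R_x$ for $x\in y\Omega$. Also, by (2.4),
$$m(y)b=\delta_{\omega(y^{-1}\,\cdot)}(m(y)a).$$
So 4.3 shows that $m(y)b\otimes L^2(y\Omega)\subseteq[J\mathcal E]$.

Given $\varepsilon>0$, partition $\Gamma$ into countably many nonempty Borel sets $Y_k$ such that $Y_k^{-1}Y_k\subseteq\Omega$ and $x\mapsto m(x)b$ varies by at most $\varepsilon$ on $Y_k$. Pick $y_k\in Y_k$, so that $Y_k\subseteq y_k\Omega$. Then $\sum_km(y_k)b\otimes g1_{Y_k}$ lies in $[J\mathcal E]$ and is within $\varepsilon\|g\|_2$ of $T_{g,m}b$. Hence $T_{g,m}\in\mathcal Y$.

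It follows that $V=[\mathcal Y^*\mathcal YA]$ contains
$$T_{1_Y,m_j}^*T_{1_Y,m_j}b=\int_Ym_j(x)^*m_j(x)b\,dx$$
for all $j$, all $b\in A$ and all relatively compact Borel sets $Y$. By 3.6 and separability, for almost every $x$ the space $V$ contains $[m_j(x)^*m_j(x)A]=[m_j(x)^*A]$ for all $j$. So $V\supseteq R_{x^{-1}}$ for almost every $x$. Every neighborhood of $e$ has positive measure, so $V\supseteq A_\circ$, and therefore $V=A$. □

We can now prove the main result.

**4.5. Theorem.** *Let $\delta$ be a coaction of a second countable locally compact group $\Gamma$ on a separable C\*-algebra $A$. The following are equivalent.*

(i) *$A_\circ$ is dense in $A$.*

(ii) *$\delta\otimes\mathrm{id}_{\mathcal K}$ is conjugate to the dual coaction on the partial crossed product $(J\otimes\mathcal K)\rtimes_r\Gamma$, with $J$ as in 4.2.*

(iii) *$\delta\otimes\mathrm{id}_{\mathcal K}$ is dual.*

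(iv) *$\delta\otimes\mathrm{id}_D$ is dual for some nonzero C\*-algebra $D$.*

*Proof.* The implications (ii)⇒(iii)⇒(iv) are trivial, and (iv)⇒(i) is 4.1.

Assume (i). Since $A$ and $\mathcal E$ are separable, countably many elements of $\mathcal Y$ suffice for the two equalities in 4.4. They generate a separable closed subspace $\mathcal T\subseteq\mathcal Y$ with $\mathcal T\mathcal T^*\mathcal T\subseteq\mathcal T$. Put $Q=[\mathcal T^*\mathcal T]$. The linking algebra
$$L=\begin{pmatrix}Q&\mathcal T^*\\ \mathcal T&[\mathcal T\mathcal T^*]\end{pmatrix}$$
is separable and acts nondegenerately on $A\oplus[J\mathcal E]$. Its two diagonal projections $p,q\in M(L)$ are full. By 2.6 there is $v\in M(L\otimes\mathcal K)$ with $v^*v=p\otimes1$ and $vv^*=q\otimes1$. It defines a unitary
$$v:A\otimes\ell^2\to[J\mathcal E]\otimes\ell^2$$
such that $v(Q\otimes\mathcal K)\subseteq\mathcal T\otimes\mathcal K$.

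By 2.5, the map $y\mapsto v^*yv$ is an isomorphism
$$(J\otimes\mathcal K)\rtimes_r\Gamma=\mathcal K([J\mathcal E])\otimes\mathcal K\longrightarrow A\otimes\mathcal K.$$
It remains to check that it respects degrees. Let $y$ belong to the fiber $[J\rho_xJ]\otimes\mathcal K$, and let $(u_i)$ be an approximate unit of $Q\otimes\mathcal K$. Since $vu_i\in\mathcal T\otimes\mathcal K$, parts (i) and (ii) of 3.4 give
$$u_iv^*yvu_i\in[\mathcal X^*\rho_x\mathcal X]\otimes\mathcal K\subseteq M_x(A\otimes\mathcal K).$$
As $[QA]=A$, we have $u_i\to1$ strictly in $M(A\otimes\mathcal K)$. Hence $v^*yv\in M_x(A\otimes\mathcal K)$. □

In particular, if $\delta$ is conjugate to $\delta\otimes\mathrm{id}_{\mathcal K}$, then (i) characterizes duality of $\delta$ itself. We also obtain a stable form of Landstad's theorem in which no representation of $\Gamma$ is given.

**4.6. Corollary.** *The coaction $\delta\otimes\mathrm{id}_{\mathcal K}$ is conjugate to the dual coaction on the reduced crossed product by an ordinary action of $\Gamma$ if and only if $R_x=A$ for all $x$. In that case the action may be taken to be $\widehat\delta\otimes\mathrm{id}_{\mathcal K}$.*

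*Proof.* If every $R_x$ equals $A$, then $[\mathcal XA]=\mathcal E$ by 3.5. So $J=C$ and 4.5 applies. Conversely, an ordinary crossed product has a unitary in each spectral subspace. Hence $R_x(A\otimes\mathcal K)=A\otimes\mathcal K$, and $R_x=A$ by 4.1(i). □

**4.7. Remark.** Separability cannot be dropped. Let a noncompact abelian group act by translation on its algebra of almost periodic functions. Every spectral subspace contains a unitary. However, the stabilized action has an invariant state, which must vanish on all positive integrable elements. For a dual action these span a dense subspace [E1: Section 10].

## 5. Integrable actions

In the rest of the paper $\Gamma=\widehat G$ is abelian, Haar measures are normalized so that the Fourier transform is unitary, and $\alpha$ is the action of $G$ corresponding to $\delta$.

We recall some facts from [E1: Sections 2 and 6]. An element $a$ is *$\alpha$-integrable* if the net $\int_K\alpha_t(a)\,dt$, indexed by relatively compact sets $K$, converges strictly. In that case:

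- $E_x(a)$ belongs to $M_x(A)$ and is strictly continuous in $x$;
- $E_x(a)^*=E_{x^{-1}}(a^*)$;
- for $m\in M_y(A)$, the element $ma$ is $\alpha$-integrable and $E_{yx}(ma)=mE_x(a)$.

The set $\mathcal N_\alpha=\{a:a^*a\text{ is }\alpha\text{-integrable}\}$ is an $\alpha$-invariant left ideal, and the span of $\mathcal N_\alpha^*\mathcal N_\alpha$ is the span of the positive $\alpha$-integrable elements. The action is called *integrable* if $\mathcal N_\alpha$ is dense.

A continuous function $\xi:G\to A$ will be called *square-integrable* if its truncations $1_K\xi$ converge in the Hilbert module $A\otimes L^2(G)$. We identify $\xi$ with the limit.

**5.1. Definition.** Let $D$ be a \*-subalgebra of $M(A)$.

(i) $D$ is *ample* if, for every null set $N\subseteq\Gamma$, the spaces $(D\cap M_x(A))A$ with $x\notin N$ span a dense subspace of $A$.

(ii) $\mathcal P(D)$ is the set of strict integrals $\int_Ym(x)\,dx$, where $m$ is a $D$-valued section and $Y$ is a relatively compact Borel set.

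The set $\mathcal P(D)$ is self-adjoint, because $x\mapsto m(x^{-1})^*$ is again a section.

**5.2. Lemma.**

(i) *If $n\in\mathcal P(D)$ and $b\in A$, then $t\mapsto\alpha_t(n)b$ is square-integrable.*

(ii) *$A\mathcal P(D)\subseteq\mathcal N_\alpha$.*

(iii) *If $D$ is strictly closed and ample, then $[A\mathcal P(D)]=A$.*

*Proof.* Let $n=\int_Ym(x)\,dx$. Then
$$\alpha_t(n)b=\int_Y\overline{\langle x,t\rangle}\,m(x)b\,dx$$
is the Fourier transform of $T_{1_Y,m}b$. Approximate the latter by simple functions in both $L^1(\Gamma,A)$ and $L^2(\Gamma,A)$. Their transforms converge uniformly, and also in $A\otimes L^2(G)$ by Plancherel's theorem. This proves (i), with norm at most $|Y|^{1/2}\|b\|$.

For $c\in A$ put $h_K=\int_K\alpha_t(n^*c^*cn)\,dt$. By (i), this increasing net is bounded by $\|c\|^2|Y|$, and $b^*h_Kb$ is Cauchy for each $b$. For $K\subseteq K'$ we have
$$\|(h_{K'}-h_K)b\|^2\le\|h_{K'}-h_K\|\,\|b^*(h_{K'}-h_K)b\|.$$
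So the net converges strictly, proving (ii).

For (iii), take the sections given by 3.2 for $D$. By 3.6, $[A\mathcal P(D)]$ contains $A(D\cap M_x(A))$ for almost every $x$. Now take adjoints and use ampleness. □

**5.3. Theorem.** *The following are equivalent.*

(i) *$\alpha$ is integrable.*

(ii) *The $\alpha$-integrable elements are dense in $A$.*

(iii) *$\operatorname{dist}(a,R_x)\to0$ as $x\to e$, for every $a\in A$.*

(iv) *For every null set $N$, the ideals $R_x$ with $x\notin N$ span a dense subspace of $A$.*

*Proof.* Clearly (i) implies (ii). Since the complement of a null set is dense, (iii) implies (iv). Condition (iv) says that $M(A)$ is ample, so it implies (i) by 5.2.

Assume (ii), and let $V$ be the closed subspace of elements satisfying (iii). If $a$ is $\alpha$-integrable and $b\in A$, then $E_x(a)b\in R_x$ converges to $E_e(a)b$ as $x\to e$. So $E_e(a)A\subseteq V$.

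Apply this to $ma^*$, where $m=E_y(a)$. Since $E_e(ma^*)=mm^*$, we obtain $E_y(a)A\subseteq[mm^*A]\subseteq V$ for every $y$. If $\varphi\in A^*$ annihilates $V$, the continuous integrable function $t\mapsto\varphi(\alpha_t(a)b)$ therefore has zero Fourier transform. Hence $\varphi(ab)=0$, and (ii) gives $\varphi=0$. □

Thus the two density hypotheses proposed in [E1: 11.16] coincide for separable systems. To get from 5.3(iii) to the density of $A_\circ$ we use covariant representations $(\pi,U)$, always nondegenerate and on separable Hilbert spaces. Write $U_t=\int_\Gamma\langle x,t\rangle\,dP(x)$.

**5.4. Lemma.** *Suppose that $\alpha$ is integrable.*

(i) *There is a Borel set $\Sigma=\Sigma(\pi,U)$ such that $P(Y)=0$ if and only if $|Y\cap\Sigma|=0$.*

(ii) *For $a\in\mathcal N_\alpha$ and vectors $v,w$, the measure $\langle w,\pi(a)P(\cdot)v\rangle$ has a density $h_{a,v,w}\in L^2(\Sigma)$. These densities span a dense subspace of $L^2(\Sigma)$.*

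(iii) *If $\ker(\pi\times U)\subseteq\ker(\pi'\times U')$, then $\Sigma(\pi',U')\subseteq\Sigma(\pi,U)$ up to a null set.*

*Proof.* Let $\kappa=\|E_e(a^*a)\|$, so that $\int\|\pi(a)U_tv\|^2dt\le\kappa\|v\|^2$. The Fourier transform $t\mapsto\langle w,\pi(a)U_tv\rangle$ of the measure in (ii) is therefore in $L^2(G)$. Hence the density exists, and its $L^2$-norm is at most $\kappa^{1/2}\|v\|\|w\|$.

For $Y$ of finite measure take $v=P(Y)\pi(a)^*w$ and integrate the density over $Y$. This gives $\|v\|^2\le|Y|^{1/2}\kappa^{1/2}\|v\|\|w\|$, that is,
$$\pi(a)P(Y)\pi(a)^*\le\kappa|Y|.$$
Since $\mathcal N_\alpha$ is dense, $P$ is absolutely continuous, and (i) follows.

The densities vanish off $\Sigma$. Their family is stable under multiplication by $1_Y$, as one sees by replacing $v$ with $P(Y)v$. If they all vanish on $Y$, then $P(Y)=0$. This proves (ii).

Since $P(Y)=P(Y\cap\Sigma)$, the displayed inequality gives
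$$\|\pi(a)P(f)\pi(a)^*\|\le\kappa\int_\Sigma f,\qquad0\le f\in C_c(\Gamma).$$
The operators $\pi(a)P(f)\pi(a)^*$ and $\pi'(a)P'(f)\pi'(a)^*$ represent the same element of $A\rtimes_\alpha G$. Under the hypothesis of (iii), the second therefore obeys the same bound. By regularity, the measure $\|P'(\cdot)\pi'(a)^*w\|^2$ is dominated by $\kappa\|w\|^21_\Sigma\,dx$. So $P'(\Gamma\setminus\Sigma)=0$. □

Let $\Gamma_\alpha$ be the group of all $z\in\Gamma$ such that the dual automorphism $\widehat\alpha_z$ fixes every closed ideal of $A\rtimes_\alpha G$. The equality $\Gamma_\alpha=\Gamma$ means that $\alpha$ has full strong Connes spectrum in the sense of [Ki].

**5.5. Theorem.** *If $\alpha$ is integrable, then $R_z=A$ for every $z\in\Gamma_\alpha$.*

*Proof.* Suppose that $R_z\ne A$. Then some representation of $A$ has a nonzero vector $\xi$ annihilated by $R_z^*$. Since $R_z$ is $\alpha$-invariant, $R_z^*$ annihilates the vectors $f\otimes\xi$ in the associated regular covariant representation. So the right ideal $[R_z(A\rtimes_\alpha G)]$ is proper, and some pure state vanishes on it. We obtain an irreducible covariant representation $(\pi,U)$ on a space $H$ and a vector $v\ne0$ with $\pi(R_z)^*v=0$. Consequently $\pi(M_{z^{-1}}(A))v=0$.

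For $a,b\in\mathcal N_\alpha$ and $w\in H$ consider the normal functional
$$\Phi_{a,b,w}(X)=\int_G\langle z,t\rangle\,\langle\pi(b)U_tw,X\pi(a)U_tv\rangle\,dt,\qquad X\in B(H).$$
We have $\Phi_{a,b,w}(1)=\langle w,\pi(E_{z^{-1}}(b^*a))v\rangle=0$. For $c\in A$ and $s\in G$, a change of variable gives
$$\Phi_{a,b,w}(\pi(c)U_s)=\overline{\langle z,s\rangle}\,\Phi_{c\alpha_s(a),\,b,\,U_s^*w}(1)=0.$$
By irreducibility, $\Phi_{a,b,w}=0$.

Take $X$ of rank one and apply Plancherel's theorem. We find that $h_{a,v,v'}(z^{-1}\,\cdot)$ is orthogonal to every $h_{b,w,w'}$, and hence vanishes on $\Sigma$ by 5.4(ii). This function is supported in $z\Sigma$, and it is nonzero for suitable $a$ and $v'$. Thus $z\Sigma\setminus\Sigma$ has positive measure.

On the other hand $z\Sigma=\Sigma(\pi,zU)$, and $\pi\times zU$ has the same kernel as $\pi\times U$ because $z\in\Gamma_\alpha$. This contradicts 5.4(iii). □

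**5.6. Corollary.** *Suppose that $\Gamma_\alpha$ is open. Then $\alpha\otimes\mathrm{id}_{\mathcal K}$ is dual if and only if the $\alpha$-integrable elements are dense in $A$. If they are dense and $\Gamma_\alpha=\Gamma$, then $\alpha\otimes\mathrm{id}_{\mathcal K}$ is conjugate to the stabilized double dual action of $\alpha$.*

*Proof.* Density of $A_\circ$ implies 5.3(iii), so necessity follows from 4.5 and 5.3. The remaining assertions follow from 5.3, 5.5, 4.5 and 4.6. □

## 6. Commuting spectral subspaces

We now give a criterion for duality without stabilization. Represent $A$ faithfully and nondegenerately on a Hilbert space $H$, and let $(\pi,\Lambda)$ be the regular covariant representation on $L^2(G,H)$. For $a\in\mathcal N_\alpha$, Exel defines a bounded operator
$$\zeta(a):H\to L^2(G,H),\qquad(\zeta(a)v)(t)=\alpha_t^{-1}(a)v.$$
We use three of his results.

- [E1: 5.6] The operator $\zeta(a)\zeta(b)^*$ has integral kernel $\alpha_t^{-1}(F(ts^{-1}))$, where $F(t)=a\alpha_t(b^*)$. For $F\in C_c(G,A)$, the same formula gives the kernel of $(\pi\times\Lambda)(F)$.
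- [E1: 8.2] This operator belongs to $A\rtimes_\alpha G$ if and only if the pair $(a^*a,b^*b)$ is relatively continuous.
- [E1: 11.14] If a self-adjoint, relatively continuous set of $\alpha$-integrable elements generates $A$, then $\alpha$ is dual.

The proof below is an operator version of the fact that a product of two $L^2$-functions is integrable.

**6.1. Theorem.** *If $M(A)$ contains two ample \*-subalgebras which commute with each other, then $\alpha$ is dual.*

*Proof.* Let $D_2$ be the commutant in $M(A)$ of the set of eigenvectors in the first subalgebra, and let $D_1$ be the commutant of $D_2$. These are commuting, strictly closed, $\alpha$-invariant \*-subalgebras. They contain the eigenvectors of the two given subalgebras, so they are ample. Being commutants, they satisfy $\mathcal P(D_i)\subseteq D_i$. By 5.2,
$$\mathcal N=\operatorname{span}A\,\mathcal P(D_1)\mathcal P(D_2)$$
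is dense in $A$ and contained in $\mathcal N_\alpha$.

Let $a=cn_1n_2$ and $a'=c'n_1'n_2'$, with $c,c'\in A$ and $n_i,n_i'\in\mathcal P(D_i)$. Commutativity gives
$$F(t):=a\alpha_t(a'^*)=cn_1\alpha_t(n_1'^*)\cdot n_2\alpha_t(n_2'^*c'^*)=\xi(t)^*\alpha_t(\eta(t)),$$
where
$$\xi(t)=\alpha_t(n_1')(cn_1)^*,\qquad\eta(t)=\alpha_t^{-1}(n_2)(c'n_2')^*.$$
Both functions are square-integrable by 5.2(i).

Suppose that $\phi\in C_c(G)$ satisfies $|\phi|\le1$ and vanishes on a compact set $K$. By the Cauchy–Schwarz inequality,
$$\|(\pi\times\Lambda)(\phi F)\|=\Big\|\int_G\phi(t)\,\pi(\xi(t))^*\Lambda_t\pi(\eta(t))\,dt\Big\|\le\|\xi-1_K\xi\|\,\|\eta-1_K\eta\|.$$
Choose $\phi_k\in C_c(G)$ with values in $[0,1]$ and eventually equal to $1$ on each compact set. Then $(\pi\times\Lambda)(\phi_kF)$ is a Cauchy sequence in $A\rtimes_\alpha G$. Comparing kernels on compactly supported vectors shows that its limit is $\zeta(a)\zeta(a')^*$.

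Thus $\zeta(\mathcal N)\zeta(\mathcal N)^*\subseteq A\rtimes_\alpha G$. The set $\{a^*a:a\in\mathcal N\}$ is therefore relatively continuous, and it generates $A$. □

**6.2. Corollary.** *The action $\alpha$ is dual in each of the following cases.*

(i) *There are pairwise commuting unitaries $u_x\in M_x(A)$, for $x$ in a subset of $\Gamma$ which is not null.*

(ii) *$A=A_1\otimes A_2$ and $\alpha_t=\beta_t\otimes\gamma_t$, where $\beta$ and $\gamma$ are integrable.*

(iii) *$A$ is commutative and $\alpha$ is integrable.*

*Proof.* In (i), take both subalgebras to be the \*-algebra generated by the $u_x$. In (ii), take $M(A_1)\otimes1$ and $1\otimes M(A_2)$. In (iii), take $M(A)$ twice. Ampleness is immediate in the first case and follows from 5.3 in the others. □

Part (iii) is Exel's theorem [E1: 12.5] for second countable spaces. In (ii) neither factor need be dual; compare [BE], where properness of a tensor product is deduced from properness of a factor. Part (i) includes any homomorphism $x\mapsto u_x$, measurable or not.

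## 7. An example

We finish by showing that 4.5, 4.6 and 5.6 fail without stabilization, and that 6.2(i) fails without commutativity. Here $G=\mathbb Z$ and $\Gamma=\mathbb T$.

For $n\ge2$ let $F_n=\{n,2n,\dots,n^2\}$. Let $\{\varepsilon_t\}$ be the standard basis of $\ell^2(F_n)$, let $e_n=n^{-1/2}\sum_t\varepsilon_t$, and put $H_n=e_n^\perp$. Let $v_{n,t}$ be the normalized projection of $\varepsilon_t$ onto $H_n$. Then
$$\dim H_n=n-1,\qquad\|v_{n,t}-\varepsilon_t\|\le2/\sqrt n.$$

Consider the C\*-algebra of bounded functions $a$ on $\{(n,t):n\ge2,\ t\in\mathbb Z\}$ with $a(n,t)\in B(H_n)$. It carries the action $\alpha_k(a)(n,t)=a(n,t-k)$. Let $I$ be the ideal of functions vanishing at infinity. Define a projection $p$ by letting $p(n,t)$ be the projection onto $\mathbb Cv_{n,t}$ for $t\in F_n$, and zero otherwise.

Let $A$ be the separable C\*-algebra generated by $I$ and the $\alpha_k(p)$. For $k\ne0$, the sets $F_n$ and $F_n+k$ are disjoint once $n>|k|$. So the projections $\alpha_k(p)$ are orthogonal modulo $I$, and $A/I\cong c_0(\mathbb Z)$.

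**7.1. Proposition.** *Every $M_z(A)$ contains a unitary. Moreover $\alpha$ is integrable and $\Gamma_\alpha=\mathbb T$.*

*Proof.* Fix $z\in\mathbb T$ and $n$, and let $V$ be the unitary on $\ell^2(F_n)$ given by $V\varepsilon_t=z^{-t}\varepsilon_t$. Choose $\gamma\in\mathbb T$ with $\langle e_n,\gamma Ve_n\rangle\ge0$, and put $h=e_n+\gamma Ve_n$. Then $\|h\|\ge\sqrt2$, and the coordinates of $h$ have modulus at most $2/\sqrt n$.

The reflection $r$ in $h^\perp$ maps $\gamma Ve_n$ to $-e_n$ and satisfies $\|r\varepsilon_t-\varepsilon_t\|\le3/\sqrt n$. So $rV$ restricts to a unitary $w_n$ of $H_n$, and
$$\|z^tw_nv_{n,t}-v_{n,t}\|\le7/\sqrt n,\qquad t\in F_n.$$

Define $u(n,t)=z^tw_n$. Then $\alpha_k(u)=z^{-k}u$, and both $up-p$ and $u^*p-p$ lie in $I$. Applying $\alpha_k$, we see that $uA\subseteq A$ and $u^*A\subseteq A$. Hence $u$ is a unitary in $M_z(A)$. Integrability now follows from 5.3.

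The ideal $I\rtimes\mathbb Z$ is a direct sum of $\widehat\alpha$-invariant copies of $\mathcal K$, and the quotient of $A\rtimes\mathbb Z$ by it is $\mathcal K$. So every irreducible representation of $A\rtimes\mathbb Z$ is equivalent to its composition with $\widehat\alpha_z$. Thus $\Gamma_\alpha=\mathbb T$. □

By 4.6, $\alpha\otimes\mathrm{id}_{\mathcal K}$ is the dual action on an ordinary crossed product by the circle. No finite amplification is dual.

**7.2. Proposition.** *For every $d\ge1$, the action $\alpha\otimes\mathrm{id}_{M_d}$ is not dual.*

*Proof.* Represent $A\otimes M_d$ on $\bigoplus_{n,t}H_n\otimes\mathbb C^d$, and suppose that it is the cross-sectional algebra of a Fell bundle, with the dual action. By [E1: 10.3], the compactly supported continuous cross-sections $a$ lie in $\mathcal N_{\alpha\otimes\mathrm{id}}$ and $\zeta(a)\zeta(a)^*$ belongs to the crossed product. They are dense, so there are such an $a$ and a finitely supported $f:\mathbb Z\to A\otimes M_d$ with
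$$\|a-p\otimes1\|<\tfrac1{10},\qquad\|\zeta(a)\zeta(a)^*-(\pi\times\Lambda)(f)\|<\tfrac1{10}.$$

Choose $n\ge2$ such that $f(k)=0$ for $|k|\ge n$, and let $H^0=H_n\otimes\mathbb C^d$ be the summand indexed by $(n,0)$. On $\ell^2(\mathbb Z,H^0)$ the operator $\zeta(a)\zeta(a)^*$ has matrix $\big(a(n,s)a(n,t)^*\big)_{s,t}$. It factors through $H^0$, so its rank is at most $d(n-1)$.

Let $X$ be its compression to the $dn$-dimensional space of functions $\xi$ supported in $F_n$ with $\xi(t)\in v_{n,t}\otimes\mathbb C^d$. Distinct points of $F_n$ are at least $n$ apart, so the compression of $(\pi\times\Lambda)(f)$ to this space is block diagonal. Hence $X$ is within $2/10$ of its own block diagonal part. Each diagonal block differs from the identity by at most $\|aa^*-p\otimes1\|\le21/100$.

Therefore $\|X-1\|<1$, and $X$ has rank $dn$. This is a contradiction. □
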